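\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper,textwidth=14.4cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\uin}{u^{\rm in}}
\newcommand{\wstar}{\overset{\ast}{\rightharpoonup}}
\newcommand{\Hto}{\overset{H}{\longrightarrow}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

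\title{Homogenization of the Stefan problem with surface tension and kinetic undercooling through topological changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize the two-phase Stefan problem with Gibbs--Thomson law and kinetic undercooling, for mixtures whose phases alternate on a length $\e$. The interface obeys a pointwise law. It may advance and recede, and its components may merge, split and vanish. No periodicity is required. We treat the linear kinetic law for equal conductivities, and bounded kinetic laws for arbitrary positive conductivities. First we construct weak solutions on any time interval, with estimates uniform in $\e$. Then we show that their limits solve a heat equation which is coupled, at each macroscopic point, to a level set mean curvature flow forced by the local temperature. This flow determines the phase fraction and the effective conductivity unless it fattens, in which case it bounds them from both sides. We exclude fattening for a class of mean convex data, and for all data after an arbitrarily small perturbation. In the latter case the limit is unique if the conductivities are equal. The main device is to apply the Hanzawa transformation to test surfaces instead of the unknown interface.
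\end{abstract}

\section{Introduction}

This paper deals with a fine mixture of a solid and its melt. The temperature obeys the heat equation, with latent heat exchanged at the phase boundary. The normal velocity of this boundary is given by the local temperature and the mean curvature. This is the two-phase Stefan problem with surface tension and kinetic undercooling. The phases alternate on a small length $\e$, and each may fill a volume fraction of order one. Our aim is to construct solutions on an arbitrary time interval and to identify their limit for $\e\to0$.

Such mixtures appear as mushy zones in casting, in partially molten rock, and in Ostwald ripening. Changes of topology are an essential part of these processes. Small grains melt away, dendrite arms pinch off, and neighbouring grains coalesce. A derivation of the macroscopic equations that stops at the first such event covers only a short initial stage.

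Our use of a conserved quantity follows Gahn and Pop \cite{GP}, and other steps resemble the strategy which they developed for the dissolution of spherical grains. They describe the moving surfaces over fixed ones by the Hanzawa transformation \cite{Hanzawa}. They have no uniform bound for the time derivative of the bulk unknown, and obtain its strong convergence from the balance law for the conserved quantity, by means of a linear auxiliary problem. The bulk unknown is then asymptotically constant on each cell, so that each grain follows a local law driven by one function of time. In the Stefan problem the conserved quantity is the enthalpy, and a backward heat equation will serve as the auxiliary problem.

Two further difficulties arise. An interface which changes its topology cannot be mapped to a fixed one. The usual remedy is the theory of viscosity solutions, but this theory needs a continuous forcing which converges uniformly, and the available estimates for the temperature are of integral type. We resolve both difficulties by applying the Hanzawa transformation to \emph{test surfaces}, which the interface is required to avoid. A test surface is a graph over a fixed smooth surface, and its height solves a uniformly parabolic equation. It can therefore absorb a perturbation of the forcing which is small only in $L^p$. The resulting stability property (Proposition \ref{prop:stab}) yields both the existence of microscopic solutions and their convergence.

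The macroscopic model is a heat equation with memory. At each point $x$, the microstructure moves by mean curvature with a forcing given by the temperature at $x$. The phase fraction and the effective conductivity are those of the resulting set.

Homogenization for a prescribed evolution of the microstructure is treated in \cite{Peter,Eden19}. Free evolutions were first considered under the constraint that each grain is described by one number \cite{GP,WP,GPPW,EM}. For spherical grains of vanishing volume fraction see \cite{Niethammer,EH}. Two-scale models of solidification were derived formally in \cite{EKK}, and rigorously for a phase field model in \cite{Eck}. The closest result is due to Eden \cite{Eden26}, who homogenizes an osmosis problem whose interface law has the same form and scaling as ours. The inclusions there do change their shape, but they remain small graphs over a periodic reference surface and the result is local in time. That paper names the present Stefan problem as a possible extension, and points out that its method excludes large deformations, contact and topological changes. We are not aware of an earlier homogenization result for an unconstrained, curvature driven free boundary at positive volume fraction which continues past these events.

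For fixed $\e$, local classical solutions were obtained in \cite{CR}, and global varifold solutions of the linear model in \cite{Soner}. Our notion of solution is different and combines several known ideas. Defining a flow by avoidance goes back to De Giorgi and Ilmanen \cite{Ilmanen}, see also \cite{BS}. The coupling of a level set flow to a diffusion equation follows \cite{GGI}. The correction of test objects is the idea of the perturbed test function method \cite{Evans} and of $L^p$-viscosity solutions \cite{CCKS}. Curvature flows driven by continuous paths appear in \cite{LS,DLN}.

Section \ref{sec:micro} contains the microscopic model and Section \ref{sec:main} the main results. Existence is proved in Section \ref{sec:exist}, and the macroscopic model is derived in Section \ref{sec:macro}. Section \ref{sec:concl} discusses the limits of the results. Two appendices contain the tools from level set theory and $H$-convergence.

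\section{The microscopic model}\label{sec:micro}

Let $d\ge2$, $T>0$, $\Omega=\R^d/\Z^d$ and $\Omega_T=(0,T)\times\Omega$. The parameter $\e$ runs through a sequence tending to zero. Functions and sets on $\Omega$ are identified with their periodic extensions. The liquid occupies the set $E_\e(t)$, with characteristic function $\chi_\e(t)$, and $u_\e$ is the temperature. The normal velocity $V$ and the mean curvature $H$ of a boundary always refer to the outer normal, so that $H=(d-1)/R$ for a ball of radius $R$. We put $k(s)=k_0+(k_1-k_0)s$.

\medskip
\noindent{\bf Problem P$_\e$.} Find $u_\e$ and $E_\e$ such that
\begin{subequations}\label{eq:micro}
\begin{align}
\partial_t(u_\e+\chi_\e)-\nabla\cdot\big(k(\chi_\e)\nabla u_\e\big)&=f&&\text{in }\Omega_T,\label{eq:microheat}\\
V&=\e\,g(u_\e)-\e^2H&&\text{on }\partial E_\e(t),\label{eq:microlaw}\\
u_\e(0)=\uin,\qquad E_\e(0)&=\{\psi_\e>0\}.
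\end{align}
\end{subequations}
In the variable $y=x/\e$ the law \eqref{eq:microlaw} becomes
\begin{equation}\label{eq:law}
V+H=c,\qquad c(t,y)=g(u_\e(t,\e y)).
\end{equation}
Hence curvature, undercooling and macroscopic conduction act on the same time scale. With $G(u)=\int_0^ug$, classical solutions satisfy
\begin{equation}\label{eq:energy}
\frac{d}{dt}\Big(\int_\Omega G(u_\e)+\e\Per(E_\e)\Big)+\int_\Omega k(\chi_\e)g'(u_\e)|\nabla u_\e|^2+\frac1\e\int_{\partial E_\e}V^2=\int_\Omega fg(u_\e).
\end{equation}
We shall approximate $\one_{\{s>0\}}$ from below and $\one_{\{s\ge0\}}$ from above by
\[
\beta_n^-(s)=\min\{1,ns_+\},\qquad\beta_n^+(s)=\min\{1,(1+ns)_+\},\qquad n\in\N.
\]
Note that $\beta_n^+(s)-\beta_n^-(s)=(1-n|s|)_+$.

\medskip
\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $0<k_0\le k_1$, $f\in L^\infty(\Omega_T)$ and $\uin\in L^\infty(\Omega)$.
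\item\label{A2} The function $g:\R\to\R$ is Lipschitz continuous and nondecreasing, with $g(0)=0$.
\item\label{A3} Either $k_0=k_1$, or $g$ is bounded.
\item\label{A4} The functions $\psi_\e$ are Lipschitz continuous with $|\psi_\e|\le1$ and $\e|\nabla\psi_\e|\le1$. There is a constant $P_0$ such that
$\liminf_{n\to\infty}\e\int_\Omega|\nabla\beta_n^-(\psi_\e)|\le P_0$ for every $\e$.
\end{enumerate}
The classical model is $g(u)=u$, $k_0=k_1$. If $E_\e(0)$ is smooth and $\e\psi_\e$ is its truncated signed distance function, then \ref{A4} only says that $\e\Per(E_\e(0))\le P_0$.

\subsection{Transformation of test surfaces to a fixed surface}

Fix $p=d+2$. Let $D\subset\R^d$ be a compact set with smooth boundary $\Sigma$ and outer normal $\nu$. Let $b>0$ be such that $(z,s)\mapsto z+s\nu(z)$ is an embedding of $\Sigma\times[-b,b]$. A \emph{height function} is a function
\[
h\in W^{2,1}_p((t_1,t_2)\times\Sigma),\qquad\max|h|<b,\qquad0\le t_1<t_2\le T.
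\]
Here $W^{2,1}_p$ means that two space derivatives and one time derivative are in $L^p$. Since $p>\dim\Sigma+2$, both $h$ and $\nabla h$ are H\"older continuous on $[t_1,t_2]\times\Sigma$. The Hanzawa transformation deforms $D$ into the compact set $D_h(t)$ with boundary $\{z+h(t,z)\nu(z):z\in\Sigma\}$. Pulled back to $\Sigma$, the quantity $V+H$ of this boundary has the form
\begin{equation}\label{eq:V}
\V[h]=a_0(z,h,\nabla h)\,\partial_th-a_1(z,h,\nabla h):\nabla^2h+a_2(z,h,\nabla h).
\end{equation}
The coefficients are smooth, $a_0>0$, and $a_1$ is positive definite \cite[Chapter 2]{PS}. For a measurable function $c$ on $(0,T)\times\R^d$ we set
\[
\bar c(t,z)=\esssup_{|s|<b}c\big(t,z+s\nu(z)\big).
\]

\begin{definition}\label{def:subflow}
The family $D_h$ is a \emph{barrier} for $c$ if $\V[h]+\bar c\le0$ almost everywhere. A closed set $A\subset[0,T]\times\R^d$, with time slices $A(t)$, is a \emph{subflow with speed $c$} if for every choice of $D,b,t_1,t_2$ and every barrier $D_h$
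\[
A(t_1)\cap D_h(t_1)=\emptyset\quad\Longrightarrow\quad A(t)\cap\inte D_h(t)=\emptyset\quad\text{for }t_1\le t<t_2.
\]
\end{definition}

This is a weak form of the inequality $V+H\le c$ on $\partial A(t)$. For continuous $c$ it is equivalent to the usual viscosity formulation, see Lemma \ref{lem:visc}.

\subsection{Weak formulation of the micro model}

Let $\mathcal B$ be the set of all $\theta\in C([0,T],L^1(\Omega))$ with $0\le\theta\le1$ for which $\partial_t\theta$ is a measure satisfying
\[
|\partial_t\theta|\big((s,t)\times\Omega\big)\le C(t-s)^{1/2}\qquad\text{for }0\le s<t\le T.
\]
The best constant is denoted by $[\theta]$. Let $K$ be a measurable symmetric matrix field on $\Omega_T$ with $k_0\le K\le k_1$. For $F\in L^p(\Omega_T)$ we consider the auxiliary problem
\begin{equation}\label{eq:aux}
-\partial_tz-\nabla\cdot(K\nabla z)=F\quad\text{in }\Omega_T,\qquad z(T)=0.
\end{equation}
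By the energy estimate and the De Giorgi--Nash theorem \cite[Chapter III]{LSU},
\begin{equation}\label{eq:nash}
\|z\|_{L^2((0,T),H^1(\Omega))}+\|z\|_{C^\alpha([0,T]\times\Omega)}\le C\|F\|_{L^p(\Omega_T)},
\end{equation}
where $\alpha>0$ and $C$ depend only on $d,k_0,k_1,T$. For $\theta\in\mathcal B$ there is therefore exactly one $u\in L^{p'}(\Omega_T)$ with
\begin{equation}\label{eq:dual}
\int_{\Omega_T}uF=\int_\Omega\uin z(0)+\int_{\Omega_T}fz-\int_{\Omega_T}z\,d(\partial_t\theta)\qquad\text{for all }F\in L^p(\Omega_T).
\end{equation}
We write $u=\mathcal U(\theta,K)$. This is the solution by duality, in the sense of Stampacchia \cite{Stampacchia}, of $\partial_t(u+\theta)-\nabla\cdot(K\nabla u)=f$ with $u(0)=\uin$. It is the usual weak solution if $\partial_t\theta\in L^2(\Omega_T)$, or if $\theta$ is the characteristic function of a smoothly moving set.

\begin{definition}\label{def:weak}
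A pair $(u_\e,\chi_\e)$ is a weak solution of Problem P$_\e$ if the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\chi_\e\in\mathcal B$, each $\chi_\e(t)$ is the characteristic function of a set $E_\e(t)$ of finite perimeter, and $E_\e(0)=\{\psi_\e>0\}$.
\item $u_\e=\mathcal U(\chi_\e,k(\chi_\e))$, and $g(u_\e)\in L^2((0,T),H^1(\Omega))\cap L^q(\Omega_T)$ for all $q<\infty$.
\item There are closed sets $A_\e^\pm\subset[0,T]\times\Omega$ which, in the variable $y=x/\e$, are subflows with speed $\pm g(u_\e)$. They satisfy $A_\e^\pm(0)\subset\{\pm\psi_\e\ge0\}$ and, for every $t$ and up to null sets,
\[
E_\e(t)\subset A_\e^+(t),\qquad\Omega\setminus E_\e(t)\subset A_\e^-(t).
\]
\end{enumerate}
\end{definition}

\begin{remark}
By Lemma \ref{lem:visc}, classical solutions are weak solutions, with $A_\e^\pm$ the closures of the two phases. Conversely, if $u_\e$ is continuous and $A_\e^+\cap A_\e^-$ is a smoothly moving surface separating the phases, then \eqref{eq:microlaw} holds on it. As in other level set formulations \cite{GGI}, the set $A_\e^+\cap A_\e^-$ is allowed to have interior points.
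\end{remark}

\section{Main results}\label{sec:main}

Our first result is global existence with uniform estimates.

\begin{theorem}\label{thm:exist}
Assume \ref{A1}--\ref{A4}. For every $T>0$ and every $\e$, Problem P$_\e$ has a weak solution such that, for all $q<\infty$,
\begin{equation}\label{eq:apriori}
\e\sup_t\Per(E_\e(t))+[\chi_\e]+\|\nabla g(u_\e)\|_{L^2(\Omega_T)}+\|g(u_\e)\|_{L^q(\Omega_T)}\le C_q,
\end{equation}
with $C_q$ independent of $\e$.
\end{theorem}

To formulate the limit we need the flow with a spatially constant forcing. Let $X=\{\xi\in C([0,T]):\xi(0)=0\}$. For a bounded $1$-Lipschitz function $\psi$ on $\R^d$ and a smooth $\xi\in X$, let $\phi[\psi,\xi]$ be the viscosity solution of
\begin{equation}\label{eq:cell}
\partial_t\phi=|\nabla\phi|\Big(\nabla\cdot\frac{\nabla\phi}{|\nabla\phi|}+\xi'(t)\Big)\quad\text{in }(0,T)\times\R^d,\qquad\phi(0)=\psi.
\end{equation}
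The map $\xi\mapsto\phi[\psi,\xi]$ is $1$-Lipschitz for the supremum norms, so it extends to $X$ (Corollary \ref{cor:cell}). We abbreviate
\[
\phi_\e^\xi(t,x)=\phi[\psi_\e(\e\,\cdot),\xi](t,x/\e).
\]
These functions depend only on the initial geometry and on the path $\xi$. The last assumption says that this geometry has macroscopic statistics. We write $\Hto$ for $H$-convergence, see Appendix \ref{app:H}.
\begin{enumerate}[label=(A\arabic*),start=5]
\item\label{A5} We have $\one_{\{\psi_\e>0\}}\wstar\theta^{\rm in}$ in $L^\infty(\Omega)$, and for all $n\in\N$, $t\in[0,T]$ and $\xi\in X$
\[
\beta_n^\pm(\phi_\e^\xi(t))\wstar\Theta_n^\pm(t,\cdot,\xi),\qquad k\big(\beta_n^\pm(\phi_\e^\xi(t))\big)\Hto\K_n^\pm(t,\cdot,\xi).
\]
\end{enumerate}
Every sequence satisfying \ref{A4} has a subsequence satisfying \ref{A5}, and the limits can be chosen continuous in $(t,\xi)$ (Lemma \ref{lem:stat}). They are monotone in $n$, and we put
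\[
\Theta^\pm=\lim_{n\to\infty}\Theta_n^\pm,\qquad\K^\pm=\lim_{n\to\infty}\K_n^\pm.
\]

\begin{remark}\label{rem:examples}
Let $\psi_\e=\psi(\cdot/\e)$, where $\psi$ is periodic with cell $Y=(0,1)^d$ and $\e^{-1}\in\N$. Then \ref{A5} holds by periodic homogenization. With $Y^+=\{\phi[\psi,\xi](t)\ge0\}$ and $Y^-=\{\phi[\psi,\xi](t)>0\}$ we get
\[
\Theta^\pm=|Y\cap Y^\pm|,\qquad\K^\pm e\cdot e=\min_{w\in H^1_{\rm per}(Y)}\int_Yk(\one_{Y^\pm})|e+\nabla w|^2\,dy.
\]
If $\psi$ is a stationary ergodic random field with $|\psi|,|\nabla\psi|\le1$, put $\psi_\e(x)=\min\{\psi(x/\e),\e^{-1}\dist(x,\partial Y)-1\}$ on $Y$. By Corollary \ref{cor:cell}(iii) the cut-off does not affect the limits. So \ref{A5} holds almost surely, by the ergodic theorem and stochastic homogenization \cite[Chapter 7]{JKO}. Here $\Theta^\pm$ is the probability that $0\in Y^\pm$, and $\K^\pm$ is the homogenized matrix of $k(\one_{Y^\pm})$.
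\end{remark}

\noindent{\bf Problem P$_0$.} Find $u$, $\theta$ and $K$ such that, with $\xi_x(t)=\int_0^tg(u(s,x))\,ds$,
\begin{subequations}\label{eq:macro}
\begin{gather}
\partial_t(u+\theta)-\nabla\cdot(K\nabla u)=f\quad\text{in }\Omega_T,\qquad u(0)=\uin,\quad\theta(0)=\theta^{\rm in},\\
\Theta^-(t,x,\xi_x)\le\theta(t,x)\le\Theta^+(t,x,\xi_x),\label{eq:macrotheta}\\
\K^-(t,x,\xi_x)\le K(t,x)\le\K^+(t,x,\xi_x).\label{eq:macroK}
\end{gather}
\end{subequations}

\begin{definition}
A weak solution of Problem P$_0$ is a triple $(u,\theta,K)$ with $\theta\in\mathcal B$, $\theta(0)=\theta^{\rm in}$, $K$ symmetric and $u=\mathcal U(\theta,K)$, for which \eqref{eq:macrotheta} and \eqref{eq:macroK} hold almost everywhere. It is \emph{sharp} if the lower and upper bounds in both lines coincide almost everywhere.
\end{definition}

A sharp solution thus solves the closed equation
\[
\partial_t\big(u+\Theta^+(t,x,\xi_x)\big)-\nabla\cdot\big(\K^+(t,x,\xi_x)\nabla u\big)=f.
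\]
The bounds can differ because the zero level set in \eqref{eq:cell} may fatten, even for smooth data in the plane \cite{BP}.

\begin{theorem}\label{thm:hom}
Assume \ref{A1}--\ref{A5}, and let $(u_\e,\chi_\e)$ be any weak solutions of Problem P$_\e$ which satisfy \eqref{eq:apriori}. Then there is a weak solution $(u,\theta,K)$ of Problem P$_0$ such that, along a subsequence,
\begin{gather*}
u_\e\to u\ \text{ in }L^1(\Omega_T),\qquad g(u_\e)\to g(u)\ \text{ in }L^q(\Omega_T)\ \text{ for all }q<\infty,\\
\chi_\e(t)\wstar\theta(t),\qquad k(\chi_\e(t))\Hto K(t)\qquad\text{for all }t\in[0,T].
\end{gather*}
Moreover, for every $t<T$,
\begin{equation}\label{eq:corrector}
\limsup_{\e\to0}\int_\Omega\big|\chi_\e(t,x)-\one_{\{\phi_\e^{\xi_x}(t,x)>0\}}\big|\,dx\le\int_\Omega(\Theta^+-\Theta^-)(t,x,\xi_x)\,dx.
\end{equation}
\end{theorem}

For a sharp limit, \eqref{eq:corrector} recovers the microstructure itself in $L^1$. For example, balls follow the law $\partial_tR=g(u)-(d-1)/R$ under \eqref{eq:cell} until they touch or vanish. This is a radius equation as in \cite{GP}, but the spherical shape is no longer imposed on the microscopic problem. The last theorem gives conditions for sharpness and uniqueness.

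\begin{theorem}\label{thm:sharp}
Assume \ref{A1}--\ref{A5}.
\begin{enumerate}[label=(\roman*)]
\item Let $g$ be bounded. Suppose there are $s_0>0$ and $H_0>\sup g$ such that, on $\{|\psi_\e|<s_0\}$, each $\psi_\e$ is $C^2$ with $\e|\nabla\psi_\e|=1$ and $-\e^2\Delta\psi_\e\ge H_0$. Then every weak solution of Problem P$_0$ is sharp.
\item Suppose that a weak solution of Problem P$_0$ satisfies, for some $L$,
\begin{equation}\label{eq:N}
(\Theta_n^+-\Theta_n^-)(t,x,\xi_x)\le L/n\qquad\text{for all }n\text{ and almost all }(t,x).
\end{equation}
Then it is sharp. If $k_0=k_1$, it is the only weak solution, and the whole sequence converges in Theorem \ref{thm:hom}.
\item Let $a\in(0,1]$. Along a subsequence there are functions $\lambda_\e$ with $|\lambda_\e|\le a$, independent of $\uin$, $f$ and $g$, with the following property. The data $\frac12(\psi_\e+\lambda_\e)$ satisfy \ref{A4} and \ref{A5}, and every weak solution of the corresponding Problem P$_0$ satisfies \eqref{eq:N} with $L=2/a$.
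\end{enumerate}
\end{theorem}

Part (i) allows mean convex networks which pinch off and vanish. Part (iii) puts no condition on the shapes, on the direction of motion, or on $T$.

\section{Existence of a microscopic solution and \textit{a priori} estimates}\label{sec:exist}

We begin with two stability results, one for the interface and one for the temperature. Both are used again in Section \ref{sec:macro}.

\subsection{Stability of subflows}

\begin{lemma}\label{lem:pert}
Let $h$ be a height function and let $F_j\to\V[h]$ in $L^p((t_1,t_2)\times\Sigma)$. For large $j$ there are height functions $h_j$ with $\V[h_j]=F_j$ and $h_j(t_1)=h(t_1)$, and $h_j\to h$ uniformly. If $F_j$ is smooth, then $h_j$ is smooth for $t>t_1$.
\end{lemma}

\begin{proof}
The space $W^{2,1}_p$ embeds into $C([t_1,t_2],C^1(\Sigma))$. By \eqref{eq:V}, $\V$ is therefore a $C^1$ map from the open set of height functions to $L^p$. Its derivative at $h$ is
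\[
w\mapsto a_0\partial_tw-a_1:\nabla^2w+b_1\cdot\nabla w+b_2w,
\]
with continuous $a_0,a_1$ and with $b_1,b_2\in L^p$. For $p>\dim\Sigma+2$, such a uniformly parabolic operator is an isomorphism from $\{w\in W^{2,1}_p:w(t_1)=0\}$ onto $L^p$. This is \cite[Theorem IV.9.1]{LSU}, carried over to $\Sigma$ by a partition of unity. The inverse function theorem gives $h_j$, with $h_j\to h$ in $W^{2,1}_p$. The equation for $h_j$ has H\"older continuous coefficients, so the last claim follows from interior Schauder estimates.
\end{proof}

For sets $A_j$ we denote by $\limsup_jA_j$ the closed set of all limits of points $X_{j_i}\in A_{j_i}$ with $j_i\to\infty$.

\begin{proposition}\label{prop:stab}
Suppose that, for all $R,q<\infty$, we have $c_j\to c$ in $L^q((0,T)\times B_R)$, and that $\nabla c_j$ is bounded in $L^2((0,T)\times B_R)$. Let $A_j$ be subflows with speed $c_j$ and $A_j(0)\subset\{\psi_j\ge0\}$, where the $\psi_j$ are continuous and converge locally uniformly to $\psi$. Then $A=\limsup_jA_j$ is a subflow with speed $c$, and $A(0)\subset\{\psi\ge0\}$.
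\end{proposition}

\begin{proof}
Fix $D$, $b$, $t_1$, $t_2$. If $w\in L^2((0,T),H^1_{\rm loc})$, then on almost every normal segment
\[
\esssup_{|s|<b}|w|^p\le\frac1{2b}\int_{-b}^b|w|^p\,ds+p\int_{-b}^b|w|^{p-1}|\nabla w|\,ds.
\]
We integrate over $(t_1,t_2)\times\Sigma$ and obtain
\[
\Big\|\esssup_{|s|<b}|w|\Big\|_{L^p}^p\le C\big(\|w\|_{L^p}^p+\|w\|_{L^{2p-2}}^{p-1}\|\nabla w\|_{L^2}\big),
\]
where the norms on the right are taken over $(0,T)\times B_R$ for a large $R$. The choices $w=c$ and $w=c_j-c$ show that $\bar c\in L^p$ and $\bar c_j\to\bar c$ in $L^p$.

Let $D_h$ be a barrier for $c$ such that
\begin{equation}\label{eq:initialgap}
A_j(t_1)\cap D_h(t_1)=\emptyset\qquad\text{for large }j.
\end{equation}
Lemma \ref{lem:pert} with $F_j=\V[h]+\bar c-\bar c_j$ gives barriers $D_{h_j}$ for $c_j$ with the same initial set. Hence $A_j(t)\cap\inte D_{h_j}(t)=\emptyset$ for $t_1\le t<t_2$. Since $h_j\to h$ uniformly, every $(t,y)$ with $t<t_2$ and $y\in\inte D_h(t)$ has a neighbourhood in $[t_1,t_2)\times\R^d$ which $A_j$ misses for all large $j$.

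If $A(t_1)\cap D_h(t_1)=\emptyset$, then \eqref{eq:initialgap} holds because $D_h(t_1)$ is compact. So $A$ is a subflow.

Now let $\psi(y_0)<0$, and let $D$ be a closed ball around $y_0$ on which $\psi<0$. The function which equals $-\bar c$ for $t<\tau$ and $\V[0]$ for $t>\tau$ tends to $\V[0]$ in $L^p$ as $\tau\to0$. For small $\tau$, Lemma \ref{lem:pert} therefore gives a barrier for $c$ on $(0,\tau)$ which starts from $D$. It satisfies \eqref{eq:initialgap} with $t_1=0$, and so $y_0\notin A(0)$.
\end{proof}

\subsection{Strong convergence of the temperature}

The next result needs no bound for $\partial_tu_j$ or $\nabla u_j$. The identification of the flux in its proof is a special case of \cite{CS}.

\begin{proposition}\label{prop:temp}
Let $\theta_j,\chi_j\in\mathcal B$ with $[\theta_j]+[\chi_j]\le C$. Suppose that $\theta_j(t)\wstar\theta(t)$ and $k(\chi_j(t))\Hto K(t)$ for every $t$. Then $\theta\in\mathcal B$, $K\in C([0,T],L^1(\Omega))$, and
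\[
u_j:=\mathcal U(\theta_j,k(\chi_j))\to u:=\mathcal U(\theta,K)\qquad\text{in }L^1(\Omega_T).
\]
\end{proposition}

\begin{proof}
Lower semicontinuity gives $\theta\in\mathcal B$, and Lemma \ref{lem:H} gives the continuity of $K$. The bound for $[\theta_j]$ prevents concentration at $t=0$ and $t=T$. Hence $\partial_t\theta_j\wstar\partial_t\theta$ as measures on $[0,T]\times\Omega$.

Put $a_j=k(\chi_j)$ and $F_j=\operatorname{sign}(u_j-u)$. Let $z_j$ solve \eqref{eq:aux} with coefficient $a_j$ and right-hand side $F_j$. By \eqref{eq:nash}, every subsequence has a further subsequence along which
\[
F_j\wstar F,\qquad z_j\to z\ \text{uniformly},\qquad\nabla z_j\rightharpoonup\nabla z,\quad a_j\nabla z_j\rightharpoonup\sigma\ \text{ in }L^2(\Omega_T).
\]
We claim that $\sigma=K\nabla z$. Fix $t_0$ and a unit vector $e$, and let $p_j$ be the correctors \eqref{eq:corr} for $a_j(t_0)$. Let $\eta\in C_c^\infty(0,T)$ and $\varphi\in C^\infty(\Omega)$. The field $\int\eta\,a_j\nabla z_j\,dt$ has the divergence $\int(\eta'z_j-\eta F_j)\,dt$, which is bounded in $L^2(\Omega)$. We apply the div-curl lemma to this field and $p_j$, and also to $a_j(t_0)p_j$ and $\int\eta\nabla z_j\,dt$. Subtraction gives
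\begin{equation}\label{eq:flux}
\int_{\Omega_T}\eta\varphi\,(\sigma-K(t_0)\nabla z)\cdot e=\lim_j\int_{\Omega_T}\eta\varphi\,\big(a_j(t)-a_j(t_0)\big)\nabla z_j\cdot p_j.
\end{equation}
By \eqref{eq:meyers} and the bound for $[\chi_j]$ we have $\|(a_j(t)-a_j(t_0))p_j\|_{L^2(\Omega)}\le C|t-t_0|^{\vartheta/4}$. Split $\eta$ by a partition of unity into pieces with supports of length at most $\ell$. Apply \eqref{eq:flux} to each piece, with $t_0$ in its support, and sum. This yields
\[
\Big|\int_{\Omega_T}\eta\varphi\,(\sigma-K\nabla z)\cdot e\Big|\le C\ell^{\vartheta/4}+C\sup_{|t-s|\le\ell}\|K(t)-K(s)\|_{L^2(\Omega)}.
\]
Letting $\ell\to0$ proves the claim.

So $z$ solves \eqref{eq:aux} with $K$ and $F$. Since $z_j\to z$ uniformly, we can pass to the limit on the right of \eqref{eq:dual}, and get $\int u_jF_j\to\int uF$. Therefore
\[
\int_{\Omega_T}|u_j-u|=\int_{\Omega_T}u_jF_j-\int_{\Omega_T}uF_j\to0.\qedhere
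\]
\end{proof}

\subsection{The regularized model}

In the rest of this section $\e$ is fixed. Let $\varrho_\delta$ be an even, nonnegative mollifier in space. The following estimates use the approximation of Evans and Spruck \cite{ES}.

\begin{lemma}\label{lem:area}
Let $c\in C^\infty([0,T]\times\Omega)$, let $\phi$ be the viscosity solution of
\begin{equation}\label{eq:levelmicro}
\partial_t\phi=|\nabla\phi|\Big(\e^2\nabla\cdot\frac{\nabla\phi}{|\nabla\phi|}+\e c\Big),\qquad\phi(0)=\psi_\e,
\end{equation}
and let $\chi=\one_{\{\phi>0\}}$. Then $\chi\in\mathcal B$. With $M(t)=P_0+\int_{(0,t)\times\Omega}c\,d(\partial_t\chi)$ we have
\[
\e\Per(\{\phi(t)>0\})\le M(t),\qquad[\chi]\le\max M,\qquad\|\partial_t(\varrho_\delta*\chi)\|_{L^2(\Omega_T)}\le\|\varrho_\delta\|_{L^2}\max M.
\]
Moreover, $\max M$ is bounded in terms of $P_0$, $T$ and $\|c\|_\infty$.
\end{lemma}

\begin{proof}
For $\kappa>0$ and smooth initial data consider
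\[
\partial_tw=W\Big(\e^2\nabla\cdot\frac{\nabla w}{W}+\e c\Big),\qquad W=\sqrt{|\nabla w|^2+\kappa^2}.
\]
The maximum principle for the differentiated equation bounds $\nabla w$. So the equation is uniformly parabolic along the solution, and a smooth solution exists on $[0,T]$. As initial data we take mollifications of $\beta_n^-(\psi_\e)$. When $\kappa$ and the mollification length tend to zero, the stability and uniqueness of viscosity solutions give $w\to\beta_n^-(\phi)$ uniformly. By \ref{A4} there is thus a bounded diagonal sequence $w_j$ with $w_j(t)\to\chi(t)$ in $L^1(\Omega)$ for every $t$ and with $\limsup_jP_j(0)\le P_0$. Here
\[
P_j(t)=\e\int_\Omega W_j(t),\qquad I_j(t)=\int_0^t\int_\Omega\frac{|\partial_tw_j|^2}{\e W_j}.
\]
An integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:PI}
P_j'+I_j'=\int_\Omega c\,\partial_tw_j,\qquad\|\partial_tw_j\|^2_{L^2((0,T),L^1(\Omega))}\le I_j(T)\max P_j.
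\end{equation}
Since $\int c\,\partial_tw_j\le\frac12I_j'+\frac12\|c\|_\infty^2P_j$, Gronwall's inequality yields
\[
P_j+I_j\le2P_j(0)\exp(T\|c\|_\infty^2/2).
\]
Hence $w_j\to\chi$ in $C([0,T],L^1(\Omega))$, $\chi\in\mathcal B$, and $M$ is bounded as stated. We integrate the first identity in \eqref{eq:PI} in time and move the time derivative onto $c$. This shows that $P_j+I_j\le M+o(1)$, uniformly on $[0,T]$. The three estimates now follow from \eqref{eq:PI} and lower semicontinuity.
\end{proof}

Let $\omega_\tau$ be a nonnegative mollifier in time with support in $(\tau,2\tau)$, and extend $g(u)$ by zero to $t<0$. The regularized model consists of \eqref{eq:levelmicro} and
\begin{equation}\label{eq:reg}
\chi=\one_{\{\phi>0\}},\qquad m=\varrho_\delta*\chi,\qquad u=\mathcal U(m,k(\chi)),\qquad c=\omega_\tau*\varrho_\delta*g(u).
\end{equation}
If $u$ is known up to time $t$, then $c$ is known and smooth up to time $t+\tau$. The system is therefore solved in finitely many steps. By Lemma \ref{lem:area} we have $\partial_tm\in L^2(\Omega_T)$, so $u\in L^2((0,T),H^1(\Omega))\cap H^1((0,T),H^1(\Omega)')$.

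\begin{lemma}\label{lem:apriori}
For every $\delta>0$ there is $\tau\in(0,\delta)$ such that the solution of the regularized model satisfies \eqref{eq:apriori}, with constants independent of $\delta$ and $\e$.
\end{lemma}

\begin{proof}
We first fix $\delta$ and let $C_\delta$ denote constants independent of $\tau$. The enthalpy $v=u+m$ solves
\[
\partial_tv-\nabla\cdot\big(k(\chi)(\nabla v-\nabla m)\big)=f,\qquad|\nabla m|\le C_\delta.
\]
Hence $u$ is bounded by $C_\delta$ in $L^\infty((0,T),L^2(\Omega))\cap L^2((0,T),H^1(\Omega))$. It follows that $\|c\|_\infty\le C_\delta$, and Lemma \ref{lem:area} gives $\|\partial_tm\|_{L^2}\le C_\delta$. By the Aubin--Lions lemma, $g(u)$ stays in a compact subset of $L^2(\Omega_T)$ as $\tau$ varies. We can therefore choose $\tau<\delta$ with
\[
\|\partial_tm\|_{L^2(\Omega_T)}\,\|g(u)-\omega_\tau*g(u)\|_{L^2(\Omega_T)}\le1.
\]
Since $\varrho_\delta$ is even, $\int_0^t\int_\Omega\partial_tm\,(\omega_\tau*g(u))=M(t)-P_0$. Testing the equation for $u$ with $g(u)$ now gives the analogue of \eqref{eq:energy},
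\[
\int_\Omega G(u(t))+M(t)+k_0\int_0^t\int_\Omega g'(u)|\nabla u|^2\le\int_\Omega G(\uin)+P_0+1+\int_0^t\int_\Omega fg(u).
\]
Here $M\ge0$. By \ref{A2} we have $g^2\le CG$ and $|\nabla g(u)|^2\le Cg'(u)|\nabla u|^2$. Gronwall's inequality bounds $M$ and $\|\nabla g(u)\|_{L^2}$. With Lemma \ref{lem:area}, this bounds the first three terms of \eqref{eq:apriori}.

The last term is trivially bounded if $g$ is bounded. Otherwise $k_0=k_1$, and $z(t)=\int_0^tu$ solves
\[
\partial_tz-k_0\Delta z=\uin+m(0)-m(t)+\int_0^tf,\qquad z(0)=0.
\]
The right-hand side is uniformly bounded. Maximal $L^q$-regularity for the heat equation gives $\|u\|_{L^q(\Omega_T)}\le C_q$.
\end{proof}

\subsection{Existence for the original model}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $(u_\delta,\chi_\delta,\phi_\delta,c_\delta)$ be the solutions from Lemma \ref{lem:apriori}. For fixed $\e$, the functions $\chi_\delta(t)$ are bounded in $BV(\Omega)$ and equicontinuous in $L^1(\Omega)$. Along a sequence $\delta\to0$ they converge in $C([0,T],L^1(\Omega))$ to a characteristic function $\chi_\e$, and so do the functions $\varrho_\delta*\chi_\delta$. Convergence in $L^1$ implies $H$-convergence. Proposition \ref{prop:temp} therefore gives $u_\delta\to u_\e:=\mathcal U(\chi_\e,k(\chi_\e))$ in $L^1(\Omega_T)$. The estimate \eqref{eq:apriori} passes to the limit. It also shows that $c_\delta\to g(u_\e)$ in every $L^q(\Omega_T)$, with $\nabla c_\delta$ bounded in $L^2(\Omega_T)$.

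By \ref{L2} and Lemma \ref{lem:visc}, the sets $\{\pm\phi_\delta\ge0\}$ are subflows with speed $\pm c_\delta$ in the variable $y$. Put $A_\e^\pm=\limsup_\delta\{\pm\phi_\delta\ge0\}$. By Proposition \ref{prop:stab}, these are subflows with speed $\pm g(u_\e)$, and $A_\e^\pm(0)\subset\{\pm\psi_\e\ge0\}$. A point outside $A_\e^+$ has a neighbourhood in which $\chi_\delta=0$ for small $\delta$, so $\chi_\e=0$ there. In the same way $\chi_\e=1$ outside $A_\e^-$.
\end{proof}

The argument of Lemma \ref{lem:apriori}, applied to \eqref{eq:energy}, shows that classical solutions also satisfy \eqref{eq:apriori}.

\section{Derivation of the macroscopic model}\label{sec:macro}

\subsection{The flow with spatially constant forcing}

The limit speed $g(u(\cdot,x))$ is only known to be $p$-integrable in time. We reduce this case to smooth speeds by enlarging the sets.

\begin{lemma}\label{lem:compare}
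Let $c\in L^p(0,T)$ and $\xi(t)=\int_0^tc$. Let $\psi$ be bounded and $1$-Lipschitz, and let $A$ be a subflow with speed $c$ such that $A(0)\subset\{\psi\ge\lambda\}$. Then, for every smooth $\zeta\in X$ and every $t<T$,
\[
\phi[\psi,\zeta](t,\cdot)\ge\lambda-\max_{[0,t]}(\xi-\zeta)\qquad\text{on }A(t).
\]
\end{lemma}

\begin{proof}
Fix $t^*<T$ and $r_0>\max_{[0,t^*]}(\xi-\zeta)$. Then $r=r_0+\zeta-\xi$ is positive on $[0,T']$ for some $T'\in(t^*,T)$. On this interval we define the closed set $\tilde A$ by $\tilde A(t)=A(t)+\overline B_{r(t)}$. We show that it has property (ii) of Lemma \ref{lem:visc} for the speed $\zeta'$.

Let $D(t)$, $t_1\le t\le t_2$, be a smooth family with $V+H+\zeta'<0$ and $\dist(D(t_1),A(t_1))>r(t_1)$. Choose $\kappa\in(0,\min r)$ such that the parallel sets $D(t)+\overline B_s$ depend smoothly on $t$ and on $s\in[0,3\kappa]$. Their mean curvature is nonincreasing in $s$. Suppose that $\dist(D(t'),A(t'))>r(t')+\gamma$ for some $t'$ and some $\gamma\in(0,\kappa)$. For $|z|\le r(t')-\kappa$ put
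\[
D^z(t)=z+D(t)+\overline B_{s(t)},\qquad s(t)=\kappa+\gamma+r(t)-r(t').
\]
There is $\ell>0$, independent of $t'$ and $\gamma$, such that the following holds for $t'\le t\le\min\{t'+\ell,t_2\}$. We have $0<s(t)<3\kappa$, and $\partial D^z(t)$ is a small normal graph over $\partial D^z(t')$. Its height is a smooth function of $t$, $s(t)$ and the base point, so it belongs to $W^{2,1}_p$. Since $s'=\zeta'-c$, the quantity $V+H+c$ of $D^z$ is at most the quantity $V+H+\zeta'$ of $D$, which is negative.

Thus $D^z$ is a barrier for $c$, and $D^z(t')\cap A(t')=\emptyset$. The union over $z$ of the interiors of $D^z(t)$ contains $\{\dist(\cdot,D(t))<r(t)+\gamma\}$. Hence
\[
\dist(D(t),A(t))\ge r(t)+\gamma\qquad\text{for }t'\le t<\min\{t'+\ell,t_2\}.
\]
Finitely many such steps show that $\tilde A(t)\cap D(t)=\emptyset$ for $t_1\le t<t_2$.

By Lemma \ref{lem:visc}, $\one_{\tilde A}$ is a viscosity subsolution for the speed $\zeta'$. Also $\tilde A(0)\subset\{\psi\ge\lambda-r_0\}$. Comparison with the solutions $\beta_n^+(\phi[\psi,\zeta]-\lambda+r_0)$ gives $\phi[\psi,\zeta]\ge\lambda-r_0$ on $\tilde A(t^*)\supset A(t^*)$.
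\end{proof}

\begin{corollary}\label{cor:cell}
Let $\psi$ be bounded and $1$-Lipschitz. The map $\xi\mapsto\phi[\psi,\xi]$ has a continuous extension to $X$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\phi[\psi,\xi](t)\le\phi[\psi,\zeta](t)+\max_{[0,t]}(\xi-\zeta)$.
\item $\phi[\psi,\xi](t)$ is $1$-Lipschitz, and $|\phi[\psi,\xi](t)-\phi[\psi,\xi](s)|\le\sqrt{2d(t-s)}+\osc_{[s,t]}\xi$ for $s<t$.
\item If uniformly bounded $1$-Lipschitz functions $\psi_j$ converge locally uniformly to $\psi$, then $\phi[\psi_j,\xi]\to\phi[\psi,\xi]$ locally uniformly.
\item In the setting of Lemma \ref{lem:compare}, $A(t)\subset\{\phi[\psi,\xi](t)\ge\lambda\}$ for $t<T$.
\end{enumerate}
\end{corollary}

\begin{proof}
For smooth paths, (i) is Lemma \ref{lem:compare} applied to the subflows $\{\phi[\psi,\xi]\ge\lambda\}$. This gives the extension, and it reduces (ii) and (iii) to smooth paths. The Lipschitz bound follows from translation invariance and comparison. Comparison with shrinking balls gives $|\phi[\psi,0](t)-\psi|\le\sqrt{2dt}$. Together with (i) and the semigroup property, this proves (ii). Claim (iii) follows from (ii), the Arzel\`a--Ascoli theorem, and the stability and uniqueness of viscosity solutions. For (iv), let $\zeta\to\xi$ in Lemma \ref{lem:compare}.
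\end{proof}

\subsection{Compactness results}

\begin{lemma}\label{lem:stat}
Under \ref{A4}, assumption \ref{A5} holds along a subsequence. If \ref{A5} holds, then $\Theta_n^\pm$ and $\K_n^\pm$ can be chosen continuous in $(t,\xi)$ for almost every $x$. For every measurable map $x\mapsto\xi_x\in X$ and every $t$, the functions
\begin{equation}\label{eq:m}
m_{\e,n}^\pm(t,x)=\beta_n^\pm\big(\phi_\e^{\xi_x}(t,x)\big)
\end{equation}
then satisfy $m_{\e,n}^\pm(t,x)\wstar\Theta_n^\pm(t,x,\xi_x)$ and $k(m_{\e,n}^\pm(t,x))\Hto\K_n^\pm(t,x,\xi_x)$.
\end{lemma}

\begin{proof}
A diagonal argument gives the limits in \ref{A5} for $(t,\xi)$ in a countable dense set. By Corollary \ref{cor:cell}(i),(ii), the map $(t,\xi)\mapsto\beta_n^\pm(\phi_\e^\xi(t))\in L^\infty(\Omega)$ satisfies a continuity estimate independent of $\e$. The weak limits inherit this estimate almost everywhere, and by Lemma \ref{lem:H} so do the $H$-limits. They therefore extend continuously, and the convergence extends to all $(t,\xi)$.

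For the last claim, take a subsequence along which $m_{\e,n}^\pm(t)$ has a weak limit and $k(m_{\e,n}^\pm(t))$ has an $H$-limit. Let $\zeta\in X$ and $s>0$. On $S=\{x:\|\xi_x-\zeta\|_\infty\le s\}$ we have $|m_{\e,n}^\pm-\beta_n^\pm(\phi_\e^\zeta)|\le ns$. So on $S$ the two limits differ by at most $Cns$ from $\Theta_n^\pm(t,x,\zeta)$ and $\K_n^\pm(t,x,\zeta)$, and hence also from their values at $\xi_x$. Countably many such sets $S$ cover $\Omega$. Letting $s\to0$ identifies the limits.
\end{proof}

From now on, $(u_\e,\chi_\e)$ are the solutions in Theorem \ref{thm:hom}.

\begin{proposition}\label{prop:compact}
Along a subsequence, the convergences stated in Theorem \ref{thm:hom} hold with some $\theta\in\mathcal B$, some $K$, and $u=\mathcal U(\theta,K)$. In addition, for almost every $x\in\Omega$, the functions $c_\e^x(t,y)=g(u_\e(t,x+\e y))$ satisfy, for all $R,q<\infty$,
\begin{equation}\label{eq:blowup}
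c_\e^x\to g(u(\cdot,x))\ \text{ in }L^q((0,T)\times B_R),\qquad\nabla_yc_\e^x\to0\ \text{ in }L^2((0,T)\times B_R).
\end{equation}
\end{proposition}

\begin{proof}
Choose a subsequence along which $\chi_\e(t)$ has a weak limit and $k(\chi_\e(t))$ has an $H$-limit for all rational $t$. By the bound for $[\chi_\e]$ and Lemma \ref{lem:H}, the same holds for all $t$. Proposition \ref{prop:temp} gives $u_\e\to u$ in $L^1(\Omega_T)$. By \eqref{eq:apriori} and interpolation, $v_\e:=g(u_\e)\to v:=g(u)$ in every $L^q(\Omega_T)$. Fubini's theorem now yields
\begin{align*}
\int_\Omega\|c_\e^x-v(\cdot,x)\|^q_{L^q((0,T)\times B_R)}\,dx&\le C\Big(\|v_\e-v\|_{L^q}^q+\sup_{|y|\le R}\|v(\cdot,\cdot+\e y)-v\|_{L^q}^q\Big)\to0,\\
\int_\Omega\|\nabla_yc_\e^x\|^2_{L^2((0,T)\times B_R)}\,dx&=\e^2|B_R|\,\|\nabla v_\e\|_{L^2}^2\to0.
\end{align*}
Along a further subsequence the integrands tend to zero for almost every $x$ and all $R,q\in\N$.
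\end{proof}

\subsection{Derivation of the macroscopic equation}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
It remains to prove \eqref{eq:macrotheta}, \eqref{eq:macroK} and \eqref{eq:corrector}. Let $\xi_x(t)=\int_0^tg(u(s,x))\,ds$. Fix $t<T$, a point $x$ for which \eqref{eq:blowup} holds, and $\eta>0$. We claim that, for all sufficiently small $\e$,
\begin{equation}\label{eq:claim}
x\in A_\e^\pm(t)\quad\Longrightarrow\quad\pm\phi_\e^{\xi_x}(t,x)>-\eta.
\end{equation}
Since $\phi[-\psi,-\xi]=-\phi[\psi,\xi]$, it suffices to treat the upper sign. Suppose that the claim fails along a subsequence. By the Arzel\`a--Ascoli theorem we may assume that $\psi_\e^x:=\psi_\e(x+\e\,\cdot)$ converges locally uniformly to some $\psi$. The sets
\[
A_\e^x=\{(s,y):x+\e y\in A_\e^+(s)\}
\]
are subflows with speed $c_\e^x$. They contain $(t,0)$, and $A_\e^x(0)\subset\{\psi_\e^x\ge0\}$. By Proposition \ref{prop:stab}, $A=\limsup_\e A_\e^x$ is a subflow with speed $g(u(\cdot,x))$, and $A(0)\subset\{\psi\ge0\}$. Since $(t,0)\in A$, Corollary \ref{cor:cell}(iii),(iv) gives
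\[
0\le\phi[\psi,\xi_x](t,0)=\lim_\e\phi[\psi_\e^x,\xi_x](t,0)=\lim_\e\phi_\e^{\xi_x}(t,x)\le-\eta.
\]
This contradiction proves \eqref{eq:claim}.

Let $m_{\e,n}^\pm$ be given by \eqref{eq:m}. By \eqref{eq:claim} and Definition \ref{def:weak}(iii), for each $n$,
\begin{equation}\label{eq:sandwich}
\big(\chi_\e(t)-m_{\e,n}^+(t)\big)_+\to0,\qquad\big(m_{\e,n}^-(t)-\chi_\e(t)\big)_+\to0
\end{equation}
almost everywhere, and hence in $L^1(\Omega)$. Lemmas \ref{lem:stat} and \ref{lem:H} now give
\[
\Theta_n^-(t,x,\xi_x)\le\theta(t,x)\le\Theta_n^+(t,x,\xi_x),\qquad\K_n^-(t,x,\xi_x)\le K(t,x)\le\K_n^+(t,x,\xi_x)
\]
for almost every $x$. Letting $n\to\infty$ we obtain \eqref{eq:macrotheta} and \eqref{eq:macroK}.

The function $\one_{\{\phi_\e^{\xi_x}(t,x)>0\}}$ also lies between $m_{\e,n}^-$ and $m_{\e,n}^+$. By \eqref{eq:sandwich}, the left-hand side of \eqref{eq:corrector} is therefore at most $\int_\Omega(\Theta_n^+-\Theta_n^-)(t,x,\xi_x)\,dx$. Again we let $n\to\infty$.
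\end{proof}

\subsection{Sharp solutions and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Lemmas \ref{lem:stat} and \ref{lem:H} give, for unit vectors $e$,
\[
0\le\int_\Omega(\K_n^+-\K_n^-)(t,x,\xi_x)e\cdot e\,dx\le C\Big(\int_\Omega(\Theta_n^+-\Theta_n^-)(t,x,\xi_x)\,dx\Big)^\vartheta.
\]
So a solution is sharp as soon as $\Theta^+=\Theta^-$ almost everywhere along it.

\smallskip
(i) Let $\psi=\psi_\e(\e\,\cdot)$ and $\gamma=H_0-\sup g$, and let $\xi$ be smooth with $\inf g\le\xi'\le\sup g$. Choose a smooth nondecreasing function $\beta$ with $\beta(s)=s$ for $|s|\le s_0/4$ and $\beta'(s)=0$ for $|s|\ge s_0/2$. Since $|\nabla\psi|=1$ and $\Delta\psi\le-H_0$ on $\{|\psi|<s_0\}$, the function $\beta(\psi+\xi(t)-H_0t)$ is a supersolution of \eqref{eq:cell} as long as $|\xi(t)-H_0t|<s_0/2$. For small $\tau$ it follows that
\[
\beta\big(\phi[\psi,\xi](\tau)\big)\le\beta\big(\psi+\xi(\tau)-H_0\tau\big).
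\]
We let both sides evolve for a time $t$ with the path $\xi^\tau=\xi(\cdot+\tau)-\xi(\tau)$, and use \ref{L2} and Corollary \ref{cor:cell}(i). Since $\xi^\tau(s)-\xi(s)+\xi(\tau)\le\tau\sup g$, we obtain
\[
\beta\big(\phi[\psi,\xi](t+\tau)\big)\le\beta\big(\phi[\psi,\xi^\tau](t)+\xi(\tau)-H_0\tau\big)\le\beta\big(\phi[\psi,\xi](t)-\gamma\tau\big).
\]
Hence the continuous function $t\mapsto\phi[\psi,\xi](t,y)$ decreases at a rate of at least $\gamma$ while it lies in $(-s_0/4,s_0/4)$. In particular it passes through this interval at most once. For $n>4/s_0$ this gives
\[
\int_0^T\big(1-n|\phi[\psi,\xi](t,y)|\big)_+\,dt\le\frac1{n\gamma}\qquad\text{for all }y.
\]
By approximation the bound holds for the paths $\xi_x$ of any weak solution. Lemma \ref{lem:stat} yields $\int_{\Omega_T}(\Theta_n^+-\Theta_n^-)(t,x,\xi_x)\le1/(n\gamma)$, and the solution is sharp.

\smallskip
(ii) Sharpness follows by letting $n\to\infty$ in \eqref{eq:N}. Let $k_0=k_1$, and let $(\tilde u,\tilde\theta,\tilde K)$ be a second weak solution, with paths $\tilde\xi_x$. Then $K=\tilde K=k_0$. Put $r(t,x)=\max_{[0,t]}|\xi_x-\tilde\xi_x|$, $\phi=\phi_\e^{\xi_x}(t,x)$ and $\tilde\phi=\phi_\e^{\tilde\xi_x}(t,x)$, so that $|\phi-\tilde\phi|\le r$. If $l\in\N$ and $r+1/l\le1/(2n)$, then
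\[
\max\big\{\beta_l^+(\tilde\phi)-\beta_l^-(\phi),\ \beta_l^+(\phi)-\beta_l^-(\tilde\phi)\big\}\le\one_{\{|\phi|\le1/(2n)\}}\le2(\beta_n^+-\beta_n^-)(\phi).
\]
We let $\e\to0$ and then $l\to\infty$. By \eqref{eq:macrotheta} and \eqref{eq:N}, $|\theta-\tilde\theta|\le2L/n$ almost everywhere on $\{r<1/(2n)\}$. As $n$ is arbitrary and $|\theta-\tilde\theta|\le1$,
\[
|\theta-\tilde\theta|(t,x)\le(8L+2)\,r(t,x)\le C\int_0^t|u-\tilde u|(s,x)\,ds.
\]
The function $z=\int_0^t(u-\tilde u)$ solves $\partial_tz-k_0\Delta z=\tilde\theta-\theta$ with $z(0)=0$. Testing with $\partial_tz$ gives
\[
\|u-\tilde u\|^2_{L^2((0,t)\times\Omega)}\le\|\theta-\tilde\theta\|^2_{L^2((0,t)\times\Omega)}\le C\int_0^t\|u-\tilde u\|^2_{L^2((0,s)\times\Omega)}\,ds.
\]
By Gronwall's inequality $u=\tilde u$, and then $\theta=\tilde\theta$. Uniqueness of the limit implies the convergence of the whole sequence.

\smallskip
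(iii) Let $\Lambda(s)=2\dist(s,\Z)$, whose values are uniformly distributed in $[0,1]$. Let $\Upsilon_n(s)=(1-n|s|/2)_+$, so that $\int_\R\Upsilon_n=2/n$. Pass to a subsequence along which $\phi_\e^\xi(t)$ generates a Young measure $(\mu_x^{t,\xi})_x$ for all $(t,\xi)$ in a countable dense set. For $s\in[0,a]$ and nonnegative $\varphi\in C(\Omega)$ we then have
\begin{multline*}
\lim_{N\to\infty}\lim_{\e\to0}\int_\Omega\varphi\,\Upsilon_n\big(\phi_\e^\xi(t,x)+a\Lambda(Nx_1)-s\big)\,dx\\
=\int_\Omega\varphi\int_\R\frac1a\int_0^a\Upsilon_n(\rho+\lambda-s)\,d\lambda\,d\mu_x^{t,\xi}(\rho)\,dx\le\frac2{na}\int_\Omega\varphi.
\end{multline*}
By a diagonal argument there are integers $N_\e\to\infty$ with $\e N_\e\to0$ and
\begin{equation}\label{eq:disperse}
\limsup_{\e\to0}\int_\Omega\varphi\,\Upsilon_n\big(\phi_\e^\xi(t,x)+a\Lambda(N_\e x_1)-s\big)\,dx\le\frac2{na}\int_\Omega\varphi
\end{equation}
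for all $n$ and for $(t,\xi,s,\varphi)$ in a countable dense set. By equicontinuity, \eqref{eq:disperse} holds for all $(t,\xi,s,\varphi)$.

Put $\lambda_\e=a\Lambda(N_\e x_1)-s_\e$ and $\hat\psi_\e=\frac12(\psi_\e+\lambda_\e)$, with $s_\e\in[0,a]$. For small $\e$ we have $|\hat\psi_\e|\le1$ and $\e|\nabla\hat\psi_\e|\le1$. By the coarea formula and Lebesgue's differentiation theorem, $s_\e$ can be chosen such that $\hat\psi_\e$ satisfies \ref{A4} with $P_0=2/a$. Along a further subsequence, $s_\e$ converges and $\hat\psi_\e$ satisfies \ref{A5}.

Since $\e|\nabla\lambda_\e|\to0$ uniformly, $\lambda_\e$ is asymptotically constant on balls of radius $R\e$, for every $R$. By Corollary \ref{cor:cell}(iii), the Arzel\`a--Ascoli theorem and \ref{L2}, the flows of the new data therefore satisfy
\[
2\hat\phi_\e^\xi(t)-\phi_\e^\xi(t)-\lambda_\e\to0\qquad\text{uniformly on }\Omega.
\]
Hence \eqref{eq:disperse} says that $\hat\Theta_n^+-\hat\Theta_n^-\le2/(na)$. By continuity this holds for all $(t,\xi)$ simultaneously, for almost every $x$. This is \eqref{eq:N} with $L=2/a$.
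\end{proof}

\section{Conclusion}\label{sec:concl}

We derived a macroscopic model for the Stefan problem with surface tension and kinetic undercooling, on arbitrary time intervals and for arbitrary initial microstructures with interfacial area of order $\e^{-1}$. The proof uses no regularity of the free boundary. All parabolic estimates for surfaces are carried out on barriers.

Several questions remain open. If the cell flow fattens, we obtain only the bounds \eqref{eq:macrotheta} and \eqref{eq:macroK}, and we do not know which values the microscopic problem selects. Uniqueness of the limit is proved only for equal conductivities and under \eqref{eq:N}. For fixed $\e$ we do not prove uniqueness, nor that weak solutions coincide with a classical solution when one exists. The linear law with unequal conductivities is not covered, because the $L^q$-bound in \eqref{eq:apriori} is missing in that case. We have also avoided outer boundaries by working on the torus. Finally, $k_0>0$ is essential for \eqref{eq:nash}, so our results do not contain those of \cite{GP,Eden26}, where the interfaces are impermeable.

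\appendix

\section{Level set solutions}\label{app:level}

The level set form of \eqref{eq:law} is
\begin{equation}\label{eq:level}
\partial_t\phi=\F(t,y,\nabla\phi,\nabla^2\phi),\qquad\F(t,y,P,Z)=\operatorname{tr}Z-\frac{ZP\cdot P}{|P|^2}+c(t,y)|P|.
\end{equation}
Viscosity subsolutions are defined with the upper semicontinuous envelope $\F^*$. For smooth $c$ with $c$ and $\nabla c$ bounded, we use the following results \cite{CGG,ES,GGIS,BSS}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} For bounded, uniformly continuous data there is a unique bounded, uniformly continuous solution. A bounded upper semicontinuous subsolution stays below a bounded, uniformly continuous supersolution if it does so at $t=0$. Solutions are stable under locally uniform limits.
\item\label{L2} If $\phi$ is a solution and $\beta$ is continuous and nondecreasing, then $\beta(\phi)$ is a solution, and each $\one_{\{\phi\ge\lambda\}}$ is a subsolution. The function $-\phi$ is a solution for the speed $-c$.
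\end{enumerate}
The equivalence of (ii) and (iii) in the next lemma is known in several forms \cite{Ilmanen,BS}. We include a proof, in which the treatment of vanishing gradients follows \cite{BG}.

\begin{lemma}\label{lem:visc}
Let $c$ be continuous on $[0,T]\times\R^d$, and let $A\subset[0,T]\times\R^d$ be closed. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $A$ is a subflow with speed $c$.
\item Let $D(t)$, $t\in[t_1,t_2]\subset(0,T)$, be a smooth family of smooth compact sets with $V+H+c<0$ on $\partial D(t)$. If $A(t_1)\cap D(t_1)=\emptyset$, then $A(t)\cap\inte D(t)=\emptyset$ for $t_1\le t<t_2$.
\item $\one_A$ is a viscosity subsolution of \eqref{eq:level} in $(0,T)\times\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). Small outer parallel sets of $D(t)$ satisfy the same strict inequality. On short time intervals of a fixed length they are barriers, with a small $b$. We apply (i) on finitely many overlapping intervals, and decrease the parallel distance in each step.

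(ii)$\Rightarrow$(i). Let $D_h$ be a barrier with $A(t_1)\cap D_h(t_1)=\emptyset$. Since $\bar c$ is continuous, there are smooth $F_j<-\bar c$ with $F_j\to\V[h]$ in $L^p$. The sets $D_{h_j}(t)$ from Lemma \ref{lem:pert} are smooth for $t>t_1$, satisfy $V+H+c<0$, and miss $A(t)$ for $t$ near $t_1$. We apply (ii) and let $j\to\infty$.

For the remaining implications, note that (iii) means the following. If a smooth function $\varphi$ has a local minimum on $A$ at $(t_0,y_0)\in A$, with $0<t_0<T$, then $\partial_t\varphi\le\F^*(t_0,y_0,\nabla\varphi,\nabla^2\varphi)$ at this point.

(iii)$\Rightarrow$(ii). Let $\rho$ be the signed distance to $\partial D(t)$, positive inside. For small $\kappa$ it is smooth on $\{|\rho|\le\kappa\}$, with $\partial_t\rho-\Delta\rho+c<0$. Let $\beta$ be smooth and nondecreasing, with $\beta(0)=0<\beta'(0)$ and $\beta'=0$ on $[\kappa/2,\infty)$. Suppose that (ii) fails. For small $\gamma>0$, the function $\varphi=\gamma/(t_2-t)-\beta(\rho)$ then has a negative minimum on $A\cap\{\rho\ge0\}$, at a point with $\rho>0$ and $t_1<t<t_2$. There (iii) gives $\gamma(t_2-t)^{-2}\le\beta'(\rho)(\partial_t\rho-\Delta\rho+c)\le0$, a contradiction.

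(ii)$\Rightarrow$(iii). We may assume that $y_0=0$ and $\varphi(t_0,0)=0$. We distinguish three cases.

\emph{Case 1: $\nabla\varphi\ne0$.} Suppose that the inequality fails. Let $\varphi\ge0$ on $A$ for $|t-t_0|,|y|\le R$. Choose $\mu>0$ such that $\Phi_0=\varphi(t_0,\cdot)+\mu|y|^4$ is positive on $\partial B_R$ and has $0$ as a regular value in $B_R$. This is possible by Sard's theorem, applied to $-\varphi(t_0,y)/|y|^4$. Put
\[
\Phi=\varphi+\mu|y|^4+N(t-t_0+\tau)|y|^4+(t-t_0)^2-\tau^2/2.
\]
For $\tau=0$ and $t=t_0$ we have $\partial_t\Phi>\F(t,y,\nabla\Phi,\nabla^2\Phi)$ on $\{\Phi_0=0\}$ if $N$ is large. Indeed, near $y=0$ this is our assumption, and elsewhere the term $N|y|^4$ dominates. For small $\tau>0$, the sets $D(t)=\{y\in B_R:\Phi\le0\}$ with $|t-t_0|\le\tau$ therefore form a smooth family with $V+H+c<0$. Now $D(t_0-\tau)$ misses $A(t_0-\tau)$, while $0\in A(t_0)\cap\inte D(t_0)$. This contradicts (ii).

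\emph{Case 2: $\nabla\varphi=0$ and $\nabla^2\varphi=0$.} Suppose that $\partial_t\varphi>0$. By Taylor's formula, $A(t_0-s)$ misses $\{|y|^2\le4ds\}$ for small $s>0$. The balls $\{|y|^2\le2d(t_0+s-t)\}$, for $t_0-s\le t\le t_0+s/2$, have $V+H=-1/|y|$ on their boundaries. For small $s$ they contradict (ii).

\emph{Case 3: general $\varphi$.} By adding $|y|^4+(t-t_0)^2$ we make the minimum strict. Minimize $\varphi(t,z)+j|y-z|^4$ over $(t,y)\in A$ and $z$, in a small compact neighbourhood of $(t_0,0,0)$. The minimizers $(t_j,y_j,z_j)$ tend to $(t_0,0,0)$. If $y_j\ne z_j$, then $\nabla\varphi(t_j,z_j)\ne0$, and Case 1 applies to $\varphi(t,y-y_j+z_j)$. If $y_j=z_j$, then $\nabla\varphi=0$ and $\nabla^2\varphi\ge0$ at $(t_j,z_j)$. Case 2, applied to $\varphi(t,z_j)+j|y-z_j|^4$, then gives $\partial_t\varphi\le0\le\F^*$. In both situations the claim follows for $j\to\infty$, because $\F^*$ is upper semicontinuous.
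\end{proof}

\section{$H$-convergence}\label{app:H}

We use the following facts \cite{MT,JKO}. Every sequence of measurable functions $a_j:\Omega\to[k_0,k_1]$ has a subsequence which $H$-converges to a symmetric matrix field $K$ with $k_0\le K\le k_1$. This means that, for every unit vector $e$, the correctors $p_j=e+\nabla w_j$, with $w_j\in H^1(\Omega)$ and
\begin{equation}\label{eq:corr}
\nabla\cdot(a_jp_j)=\nabla\cdot(Ke),
\end{equation}
satisfy $p_j\rightharpoonup e$ and $a_jp_j\rightharpoonup Ke$ in $L^2(\Omega)$. By Meyers' estimate \cite{Meyers}, $p_j$ is bounded in $L^r(\Omega)$ for some $r>2$. The exponent and the bound depend only on $d,k_0,k_1$. With $\vartheta=1-2/r$, H\"older's inequality gives
\begin{equation}\label{eq:meyers}
\int_\Omega|v|\,|p_j|^2\le C\|v\|_{L^1(\Omega)}^\vartheta\qquad\text{whenever }|v|\le k_1.
\end{equation}
The following consequence is standard.

\begin{lemma}\label{lem:H}
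Let $a_j\Hto K$ and $a_j'\Hto K'$, and let $S\subset\Omega$ be measurable. For every unit vector $e$,
\[
\int_S(K-K')e\cdot e\le C\limsup_j\|(a_j-a_j')_+\|_{L^1(S)}^\vartheta.
\]
If $|a_j-a_j'|\le s$ on $S$ for all $j$, then $|K-K'|\le Cs$ almost everywhere on $S$.
\end{lemma}

\begin{proof}
By the div-curl lemma, $a_jp_j\cdot p_j'$ and $a_j|p_j|^2$ converge to $Ke\cdot e$, and $a_j'|p_j'|^2$ converges to $K'e\cdot e$, all weakly in $L^{r/2}(\Omega)$. From $a_j|p_j-p_j'|^2\ge0$ we get
\[
\int_SKe\cdot e\le\liminf_j\int_Sa_j|p_j'|^2\le\int_SK'e\cdot e+\limsup_j\int_S(a_j-a_j')_+|p_j'|^2.
\]
The first claim follows from \eqref{eq:meyers}. Under the second hypothesis the last term is at most $(s/k_0)\int_SK'e\cdot e$. We apply this to all measurable subsets of $S$ and exchange the two sequences.
\end{proof}

\end{document}
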